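\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\Spaces}{\mathcal S}
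\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lcat}{\widehat{\mathrm{Cat}}}
\newcommand{\PrL}{\mathrm{Pr}}
\newcommand{\PrV}{\PrL_{\cV}}
\newcommand{\PriL}{\PrL_{\cV}^{\mathrm{iL}}}
\newcommand{\PriR}{\PrL_{\cV}^{\mathrm{iR}}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\LMod}{LMod}\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\vcat}{vCat}\DeclareMathOperator{\vMod}{vMod}
\DeclareMathOperator{\vEnr}{vEnr}\DeclareMathOperator{\Mnd}{Mnd}
\DeclareMathOperator{\Mark}{Mark}\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\PSh}{PSh}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ob}{ob}
\newcommand{\LinFun}{\Fun^{\mathrm L}_{\cV}}
\newcommand{\LinEnd}{\End^{\mathrm L}_{\cV}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}

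\title{Marked Module Categories via Many-Object Monadicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reutter and Zetto showed that $\infty$-categories enriched in a presentably monoidal $\infty$-category $\cV$ are the same as presentable $\cV$-modules marked by a space of atomic generators. We give a short proof. Their theorem has two forms, one for monads with a fixed space of objects and one for Gepner--Haugseng enriched $\infty$-categories with a varying space of objects. We obtain both as special cases of a single monadicity theorem with many objects.

The proof describes functors into a category of modules. It uses neither the universal property of presheaves as a free cocompletion, nor the theory of $(\infty,2)$-categories, nor any comparison between models of enrichment. The equivalence of the operadic and the monadic model is a corollary.
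\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A ring can be recovered from its category of modules, once one remembers the free module of rank one. Berman \cite[Conj.~1.1]{Ber} recorded the conjecture that an enriched $\infty$-category can likewise be recovered from its presheaves, once one remembers the representable ones. Reutter and Zetto \cite{RZ} proved this and determined which module categories occur. The purpose of this paper is to give a simpler proof of their result.

\subsection*{Overview}

Let $\cV$ be a presentably monoidal $\infty$-category and $\PrV$ the $\infty$-category of presentable right $\cV$-modules. An object $m$ of $\cM\in\PrV$ is \emph{atomic} if $\iHom_\cM(m,-)\colon\cM\to\cV$ preserves colimits and the canonical maps $\iHom_\cM(m,n)\otimes v\to\iHom_\cM(m,n\otimes v)$ are invertible. A \emph{marked $\cV$-module} is a functor $X\to\cM$ from a small space whose values are atomic and generate $\cM$ under colimits and tensoring.

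A $\cV$-enriched $\infty$-category with space of objects $X$ can be defined in two ways. In the \emph{monadic} definition \cite{Hin}, it is an object $T$ of
\[
\Mnd_X(\cV):=\Alg\big(\LinEnd(\Fun(X^\op,\cV))\big),
\]
that is, a colimit-preserving $\cV$-linear monad on the free presentable $\cV$-module on $X$. Presheaves are $T$-modules, and the representable presheaves are the free modules on the points of $X$. The main theorem of Reutter and Zetto \cite[Thm.~1.1]{RZ} is the following.

\begin{theorem}[Theorem~\ref{thm:fixed}]\label{intro:A}
The functor
\[
\Mnd_X(\cV)\to(\PrV)_{X/},\qquad T\mapsto\big(X\to\LMod_T(\Fun(X^\op,\cV))\big)
\]
is an equivalence onto the full subcategory of marked $\cV$-modules.
\end{theorem}

In the \emph{operadic} definition \cite{GH}, an enriched $\infty$-category is a many-object algebra $\cC$ in $\cV$, and its presheaves form the category $\PSh_\cV(\cC)$ of $\cC$-modules in $\cV$. Letting $X$ vary gives an $\infty$-category $\vcat(\cV)$. We also prove the functorial form of the theorem \cite[Thm.~1.2]{RZ}.

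\begin{theorem}[Theorems~\ref{thm:global} and~\ref{thm:natural}]\label{intro:B}
The functor
\[
\vcat(\cV)\to\Arr(\lcat)\times_{\lcat}\PrV,\qquad\cC\mapsto\big(\ob\cC\to\PSh_\cV(\cC)\big)
\]
is an equivalence onto the full subcategory of marked $\cV$-modules. It is natural in $\cV\in\Alg(\PrL)$, with respect to change of enrichment on the left and extension of scalars on the right.
\end{theorem}

Together these show that the two definitions agree (Corollary~\ref{cor:models}).

\subsection*{A monadicity theorem with many objects}

Take any $\cP\in\PrV$, and consider categories $\cC$ enriched in $\cQ=\LinEnd(\cP)$ in the operadic sense. Every object $x$ of $\cC$ gives a free module functor $x_!\colon\cP\to\LMod_\cC(\cP)$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:C}
The assignment $\cC\mapsto(x_!)_{x\in\ob\cC}$ identifies $\vcat(\cQ)$ with the $\infty$-category of space-indexed families $(f_x\colon\cP\to\cM)_{x\in X}$ in $\PrV$ whose right adjoints $g_x$ are $\cV$-linear, colimit-preserving and jointly conservative.
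\end{theorem}

Theorem~\ref{intro:A} is the case of one object and a free module $\cP$. The equivalence of Theorem~\ref{intro:B} is the case of many objects and $\cP=\cV$.

The idea of the proof is as follows. A module is a section of a fibration. By the exponential law, a linear functor $\cM\to\LMod_\cC(\cP)$ is therefore a family of linear functors $g_x\colon\cM\to\cP$ with an action of $\cC$. If the $g_x$ have linear left adjoints $f_x$, there is a universal $\cC$ acting on them, with $\cC(x,y)=g_xf_y$. For the evaluation functors of $\LMod_\cD(\cP)$ this is $\cD$ itself, by the formula for free modules. This gives full faithfulness. The image is then found by comparing generators.

\subsection*{Comparison to other proofs}

We know of two earlier proofs.
\begin{enumerate}[(1)]
\item \emph{Functors out of modules.} Reutter and Zetto compute functors out of $\LMod_T(\cP)$ by writing it as a relative tensor product of presentable categories, using two theorems of Lurie \cite[Thms.~4.8.4.1, 4.8.4.6]{HA}. They identify the image by means of a theory of atomic objects and colimit-dominant functors. Theorem~\ref{intro:B} takes a second argument \cite[\S6.3]{RZ}. It rests on the universal property of enriched presheaves \cite{Hei23a,BM} and on the comparisons of models in \cite{Hin,Mac,Hei23b}. Zetto \cite{Zet} extends the monadic approach to enriched operads.
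\item \emph{Monads in $(\infty,2)$-categories.} Heine \cite{Hei17} constructs Eilenberg--Moore objects as lax limits and proves a duality between monads and monadic morphisms in any $(\infty,2)$-category that has them; see also \cite{Hau}. He points out that passing to left adjoints recovers Theorem~\ref{intro:A}. To vary the underlying object, he classifies diagrams of monads by monads in an $(\infty,2)$-category of oplax transformations. The link to the operadic definition is again \cite{Hin,Mac}.
\end{enumerate}
Like (2), we work with right adjoints, a point of view due to Street \cite{Str72}. Our contribution is to carry it out directly on Gepner--Haugseng algebras, with coefficients in an arbitrary $\cP$. The universal property that is needed is then the exponential law, and changing the space of objects is restriction of sections. So one argument proves both theorems, and none of the results listed in (1) and (2) is used.

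Several ingredients have earlier sources. Many-object Eilenberg--Moore objects in bicategories are known as collages \cite{Str81,GS}. For a set of objects, Berman \cite{Ber} established the presentability, the $\cV$-action and the free objects of presheaf categories. Appendix~\ref{sec:app} adapts arguments of Lurie for ordinary modules, including his enriched strings \cite[\S4.7.1]{HA}, which were applied to enriched categories in \cite[\S7.4]{GH}. We obtain naturality of the marking from corepresentability, in the spirit of \cite{Ram}.

\subsection{Plan of the paper}

In \S\ref{sec:modules} we set up modules over enriched categories, and in \S\ref{sec:monadicity} we prove Theorem~\ref{intro:C}. We specialize to marked modules in \S\ref{sec:marked} and treat naturality in $\cV$ in \S\ref{sec:natural}. Appendix~\ref{sec:app} extends two textbook statements about modules from one object to many.

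A reader who wants only Theorem~\ref{intro:A} may take every $\cQ$-category in \S\S\ref{sec:modules}--\ref{sec:monadicity} to be an ordinary algebra, stop after Theorem~\ref{thm:fixed}, and omit the appendix.

\subsection{Notation and conventions}
\begin{itemize}
\item From now on, category means $\infty$-category. We use the foundations in \cite{HTT,HA}. Spaces of objects are small, while monoidal categories and their modules may be large.
\item We write $\Spaces$ for small spaces, $\lcat$ for large categories and $\Arr$ for arrow categories. A functor is \emph{cocontinuous} if it preserves small colimits.
\item $\PrL$ consists of presentable categories and cocontinuous functors. Throughout, $\cV\in\Alg(\PrL)$, $\PrV=\RMod_\cV(\PrL)$ and $(\PrV)_{X/}=\lcat_{X/}\times_{\lcat}\PrV$.
\item $\Fun_\cV$ denotes categories of $\cV$-linear functors, and $\LinFun$ their full subcategories of cocontinuous functors.
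\end{itemize}

\section{Enriched categories and their modules}\label{sec:modules}

We begin with three general lemmas on adjunctions. We then define modules over an enriched category and describe the linear functors into a category of modules.

\subsection{Recollections on presentable module categories}

\begin{defin}
A morphism $f$ of $\PrV$ is \emph{internally left adjoint} if its right adjoint $g$ is cocontinuous and the canonical maps $g(n)\otimes v\to g(n\otimes v)$ are invertible. A morphism $g$ of $\PrV$ is \emph{internally right adjoint} if it has a left adjoint $f$ and the canonical maps $f(m\otimes v)\to f(m)\otimes v$ are invertible. These morphisms form wide subcategories $\PriL$ and $\PriR$.
\end{defin}

In both cases the adjoint, the unit and the counit are $\cV$-linear \cite[\S7.3.2]{HA}. By definition, $m\in\cM$ is atomic if and only if $m\otimes-\colon\cV\to\cM$ is internally left adjoint.

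\begin{lemma}\label{lem:adjoints}
Passing to adjoints is an equivalence $\PriL\simeq(\PriR)^\op$ which is the identity on objects.
\end{lemma}
\begin{proof}
Let $K$ be a large category, and consider functors $E\to K$ with a right action of $\cV$ on $E$ over $K$. By straightening, functors $K\to\RMod_\cV(\lcat)$ correspond to those $E$ which are coCartesian fibrations and for which each $-\otimes v$ preserves coCartesian morphisms. Such an $E$ is also a Cartesian fibration exactly when its transport functors have right adjoints $g$ \cite[Cor.~5.2.2.5]{HTT}. In that case, $-\otimes v$ preserves Cartesian morphisms exactly when the maps $g(n)\otimes v\to g(n\otimes v)$ are invertible.

By this and its dual, functors $K\to\PriL$ and functors $K^\op\to\PriR$ correspond to the same objects $E$. These are the Cartesian and coCartesian fibrations with fibers in $\PrV$ and cocontinuous transport in both directions, for which each $-\otimes v$ preserves both kinds of morphisms. This is natural in $K$, so the Yoneda lemma applies.
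\end{proof}

\begin{lemma}\label{lem:generate}
Let $f_x\colon\cP\rightleftarrows\cM:g_x$ be a small family of adjunctions, with $\cP$ presentable, $\cM$ locally small and cocomplete, and each $g_x$ cocontinuous. Then the $g_x$ are jointly conservative if and only if the objects $f_xp$ generate $\cM$ under colimits. In this case $\cM$ is presentable.
\end{lemma}
\begin{proof}
A morphism inverted by all $g_x$ is inverted by all $\Map(f_xp,-)$. If the $f_xp$ generate, it is therefore invertible.

Conversely, choose $\kappa$ such that $\cP$ is $\kappa$-compactly generated. The objects $f_xp$ with $p$ $\kappa$-compact are $\kappa$-compact. Let $\cM_0$ be their closure under $\kappa$-small colimits. Then $\Ind_\kappa(\cM_0)$ is presentable, and $\Ind_\kappa(\cM_0)\to\cM$ is fully faithful \cite[Prop.~5.3.5.11]{HTT}, with the restricted Yoneda functor as right adjoint. Every $g_x$ inverts the counit. So if the $g_x$ are jointly conservative, then $\Ind_\kappa(\cM_0)\simeq\cM$.
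\end{proof}

\begin{lemma}\label{lem:cancel}
Let $f_x\colon\cP\to\cM$ be internal left adjoints with jointly conservative right adjoints $g_x$. A morphism $h\colon\cM\to\cN$ in $\PrV$ is internally left adjoint if and only if every $hf_x$ is.
\end{lemma}
\begin{proof}
Let $r$ be the right adjoint of $h$. Applying $g_x$ to the comparison maps $\operatorname{colim}r(n_i)\to r(\operatorname{colim}n_i)$ and $r(n)\otimes v\to r(n\otimes v)$ gives the comparison maps for the right adjoint $g_xr$ of $hf_x$. Now use joint conservativity.
\end{proof}

\subsection{Enriched categories and modules}

We use the simplicial description of monoidal categories and their modules \cite[\S\S4.1.3, 4.2.2]{HA}. A monoidal category $\cQ$ and a left $\cQ$-module $\cH$ are encoded by a map $\pi\colon\cH^\otimes\to\cQ^\otimes$ of coCartesian fibrations over $\Delta^\op$, given over $[n]$ by the projection $\cQ^n\times\cH\to\cQ^n$. A morphism $(q_1,\dots,q_n,h)\to(q'_1,\dots,q'_m,h')$ over $\alpha\colon[m]\to[n]$ consists of its image under $\pi$ and its \emph{last component}
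\begin{equation}\label{eq:last}
q_{\alpha(m)+1}\otimes\dots\otimes q_n\otimes h\to h'.
\end{equation}
It is coCartesian if and only if its image is coCartesian and its last component is invertible.

For a space $X$, let $\Delta^\op_X\to\Delta^\op$ be the left fibration classified by $[n]\mapsto X^{n+1}$. Its objects are tuples $(x_0,\dots,x_n)$, and its fiber over $[0]$ is $X$. A morphism over $\alpha$ is \emph{inert} if $\alpha$ is the inclusion of an interval.

\begin{defin}\label{def:modules}
A \emph{$\cQ$-category} with space of objects $\ob\cC=X$ is a functor $\cC\colon\Delta_X^\op\to\cQ^\otimes$ over $\Delta^\op$ which takes inert morphisms to coCartesian ones \cite[\S4.3]{GH}. A \emph{$\cC$-module} in $\cH$ is a lift $F\colon\Delta^\op_X\to\cH^\otimes$ of $\cC$ such that every $F(x_0,\dots,x_n)\to F(x_n)$ is coCartesian. It has an \emph{underlying functor} $F|_X\colon X\to\cH$ and \emph{action maps}
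\[
\cC(x,y)\otimes F(y)\to F(x),
\]
which are the last components of the maps $F(x,y)\to F(x)$.

The $\cQ$-categories and the pairs $(\cC,F)$ form full subcategories $\vcat_X(\cQ)$ and $\vMod_X(\cQ,\cH)$ of the categories of functors over $\Delta^\op$. Both are contravariant in $X$, and Cartesian unstraightening over $\Spaces$ gives a functor $\vMod(\cQ,\cH)\to\vcat(\cQ)$. We write $\LMod_\cC(\cH)$ for its fiber over $\cC$, and $\ev_x\colon\LMod_\cC(\cH)\to\cH$ for $F\mapsto F(x)$. We put $\PSh_\cV(\cC)=\LMod_\cC(\cV)$.
\end{defin}

For $X=*$ these are the usual algebras and left modules. In that case the next proposition is contained in \cite[\S\S4.2.3--4.2.4]{HA}. The general case is proved in Appendix~\ref{sec:app}.

\begin{prop}\label{prop:basic}
Let $\cH$ be a left $\cQ$-module. In (2) and (3), assume that $\cH$ is presentable and each $q\otimes-$ is cocontinuous.
\begin{enumerate}[(1)]
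\item The functor $\vMod(\cQ,\cH)\to\vcat(\cQ)$ is a Cartesian fibration. A morphism $F\to G$ over $\phi\colon\cC\to\cD$ is Cartesian if and only if all $F(x)\to G(\phi x)$ are invertible. In particular, the $\ev_x$ are jointly conservative.
\item The category $\LMod_\cC(\cH)$ is locally small and has small limits and colimits. They are preserved by the $\ev_x$.
\item Each $\ev_x$ has a left adjoint $x_!$. A map $h\to F(x)$ \emph{exhibits $F$ as free}, meaning that $x_!h\to F$ is invertible, if and only if
\[
\cC(y,x)\otimes h\to\cC(y,x)\otimes F(x)\to F(y)
\]
is invertible for all $y$.
\end{enumerate}
\end{prop}

We write $\phi^*$ for Cartesian transport along $\phi$.

\begin{obs}\label{obs:unit}
Let $\one\in\vcat_*(\cQ)=\Alg(\cQ)$ be the unit algebra. It is the initial algebra, and $\LMod_\one(\cH)\simeq\cH$ \cite[Props.~3.2.1.8, 4.2.4.9]{HA}. Since $\ob$ is a Cartesian fibration, we get a natural equivalence
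\[
\Map_{\vcat(\cQ)}(\one,\cC)\simeq\ob\cC.
\]
The underlying functor of a module is natural in $\cC$. Applying this to the maps $x\colon\one\to\cC$ identifies $\ev_x$ with $x^*$, naturally in $x$ and $\cC$.
\end{obs}

A map $q\otimes h\to h'$ in $\cH$ exhibits $q$ as a \emph{morphism object} from $h$ to $h'$ if it induces $\Map_\cQ(-,q)\simeq\Map_\cH(-\otimes h,h')$. We call a module \emph{universal} if all of its action maps exhibit morphism objects. For one object, the next proposition is the universal property of endomorphism algebras \cite[Cors.~4.7.1.40, 4.7.1.41]{HA}. The general case is again proved in Appendix~\ref{sec:app}.

\begin{prop}\label{prop:universal}
Let $\cH$ be a left $\cQ$-module.
\begin{enumerate}[(1)]
\item Let $g\colon X\to\cH$ be a functor such that morphism objects exist between all of its values. Then $g$ underlies a universal module over some $\cC\in\vcat_X(\cQ)$.
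\item If $G$ is a universal $\cD$-module, then for every $\cQ$-category $\cC$ the following square is a pullback:
\[
\begin{tikzcd}[column sep=large]
\Map(\cC,\cD)\arrow[r,"\phi\mapsto\phi^*G"]\arrow[d]&\LMod_\cC(\cH)^\simeq\arrow[d]\\
\Map(\ob\cC,\ob\cD)\arrow[r,"G\circ-"]&\Map(\ob\cC,\cH^\simeq).
\end{tikzcd}
\]
\end{enumerate}
\end{prop}

\subsection{Functors into a category of modules}

Let $\cP$ be a $\cQ$-$\cV$-bimodule such that $\cP\in\PrV$ and each $q\otimes-$ is cocontinuous. We abbreviate $\cP_\cC=\LMod_\cC(\cP)$.

\begin{constr}\label{constr:action}
The category $\vMod_X(\cQ,\cH)$ is a limit-preserving functor of the pair $(\cQ,\cH)\in\LMod(\lcat)$, and $\vMod_X(\cQ,*)=\vcat_X(\cQ)$. For every category $K$, the constant functors define a natural map $K\to\vMod_X(*,K)$.

The bimodule $\cP$ amounts to a right action of the monoid $(*,\cV)$ on the pair $(\cQ,\cP)$ over $(\cQ,*)$. Apply $\vMod_X$ and restrict to constant functors. This gives an action of $\cV$ on $\vMod_X(\cQ,\cP)$ over $\vcat_X(\cQ)$, with
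\[
(F\otimes v)(x)=F(x)\otimes v.
\]
It is natural in $X$ and in $(\cQ,\cP,\cV)$, so $\cV$ acts on $\vMod(\cQ,\cP)$ over $\vcat(\cQ)$. For $X=*$ this is the usual action on left modules.
\end{constr}

\begin{lemma}\label{lem:functor}
Straightening gives a functor $\vcat(\cQ)^\op\to\PriR$ with $\cC\mapsto\cP_\cC$ and $\phi\mapsto\phi^*$. The free modules $x_!p$ generate $\cP_\cC$ under colimits.
\end{lemma}
\begin{proof}
We use Proposition~\ref{prop:basic}. By (1), the action preserves Cartesian morphisms, so we get a functor to $\RMod_\cV(\lcat)$. By Lemma~\ref{lem:generate}, $\cP_\cC$ is presentable and generated by the free modules. Limits, colimits and tensoring are computed pointwise. Hence $\cP_\cC\in\PrV$, and $\phi^*$ preserves limits and colimits, so it has a left adjoint $\phi_!$.

The criterion in (3) is stable under $-\otimes v$, so $x_!(p\otimes v)\to x_!(p)\otimes v$ is invertible. Since $\phi_!x_!\simeq(\phi x)_!$, the map $\phi_!(F\otimes v)\to\phi_!(F)\otimes v$ is invertible for free $F$, and hence for all $F$.
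\end{proof}

\begin{lemma}[Exponential law]\label{lem:exponential}
For $\cM\in\PrV$, let $\cQ$ act on $\LinFun(\cM,\cP)$ by postcomposition. There is an equivalence, natural in $\cC$,
\[
\theta\colon\LMod_\cC\big(\LinFun(\cM,\cP)\big)\simeq\LinFun(\cM,\cP_\cC),
\]
where the module $\theta(G)(m)$ is obtained from $G$ by evaluating at $m$.
\end{lemma}
\begin{proof}
First let $\cM\in\RMod_\cV(\lcat)$ be arbitrary, and put $\cH=\Fun_\cV(\cM,\cP)$. The constant functors of Construction~\ref{constr:action} and the evaluation map of bimodules $\cH\times\cM\to\cP$ give $\cV$-linear functors
\[
\LMod_\cC(\cH)\times\cM\to\LMod_\cC(\cH\times\cM)\to\cP_\cC.
\]
They are defined over $\vcat(\cQ)$ and preserve Cartesian morphisms. Thus the adjunct $\theta\colon\LMod_\cC(\cH)\to\Fun_\cV(\cM,\cP_\cC)$ is natural in $\cC$, as well as in $\cM$.

Both sides take colimits in $\cM$ to limits, and every $\cM$ is a colimit of free modules $K\times\cV$. For these, $\theta$ is the functor $\LMod_\cC(\Fun(K,\cP))\to\Fun(K,\cP_\cC)$. It is an equivalence, since both sides are the category of lifts $K\times\Delta_X^\op\to\cP^\otimes$ of $\cC$ which are modules at each object of $K$.

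Finally, a functor into $\cP_\cC$ is cocontinuous if and only if its composites with all $\ev_x$ are. So $\theta$ restricts to the stated equivalence.
\end{proof}

\section{Monadicity with many objects}\label{sec:monadicity}

We now prove Theorem~\ref{intro:C}. Keep the bimodule $\cP$, and assume in addition that $q\mapsto q\otimes-$ is an equivalence $\cQ\simeq\LinFun(\cP,\cP)$.

\subsection{The comparison functor}

\begin{defin}
Let $\cK$ be a category with a distinguished object $\cP$. We write $\Mark(\cK)$ for the comma category of \emph{markings} $(X,\cM,f)$, where $X\in\Spaces$, $\cM\in\cK$ and $f\colon X\to\Map_\cK(\cP,\cM)$. The space of maps from $(X,\cM,f)$ to $(Y,\cN,f')$ is
\begin{equation}\label{eq:mark}
\Map(X,Y)\times_{\Map(X,\Map_\cK(\cP,\cN))}\Map_\cK(\cM,\cN).
\end{equation}
A marking in $\PrV$ is \emph{monadic} if every $f_x$ is internally left adjoint and the right adjoints $g_x$ are jointly conservative.
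\end{defin}

\begin{constr}\label{constr:star}
By Observation~\ref{obs:unit}, a functor $\Phi\colon\vcat(\cQ)\to\cK$ with $\Phi(\one)=\cP$ lifts to a functor $\Phi^\star\colon\vcat(\cQ)\to\Mark(\cK)$ over $\Spaces$. The marking is the effect of $\Phi$ on mapping spaces,
\[
\ob\cC\simeq\Map(\one,\cC)\to\Map_\cK(\cP,\Phi\cC).
\]
Lemmas~\ref{lem:functor} and~\ref{lem:adjoints} give a functor $\vcat(\cQ)\to\PriL\to\PrV$ with $\phi\mapsto\phi_!$. It is the coCartesian straightening of $\vMod(\cQ,\cP)\to\vcat(\cQ)$ with its $\cV$-action. We denote its lift by
\[
\cP^\star\colon\vcat(\cQ)\to\Mark(\PrV),\qquad\cC\mapsto(\ob\cC,\ \cP_\cC,\ x\mapsto x_!).
\]
\end{constr}

\subsection{The monadicity theorem}

\begin{obs}\label{obs:morphism}
Let $f\colon\cP\to\cM$ be internally left adjoint, with right adjoint $g$. Precomposition gives an adjunction
\[
-\circ g\colon\ \cQ\simeq\LinFun(\cP,\cP)\rightleftarrows\LinFun(\cM,\cP)\ :-\circ f.
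\]
Hence $g'f$ is a morphism object from $g$ to any $g'\in\LinFun(\cM,\cP)$. A map $qg\to g'$ exhibits a morphism object if and only if the composite $q\to qgf\to g'f$ is invertible.
\end{obs}

The next lemma is the usual comparison of generators. Variants appear in \cite[Cor.~4.7.3.16]{HA} and \cite[\S4.2]{RZ}.

\begin{lemma}\label{lem:recognize}
Let $k\colon\cM\to\cP_\cC$ be a morphism in $\PrL$ such that each $\ev_xk$ has a left adjoint $f_x$. Suppose that the objects $f_xp$ generate $\cM$ under colimits, and that the units $p\to(kf_xp)(x)$ exhibit $kf_xp$ as free. Then $k$ is an equivalence.
\end{lemma}
\begin{proof}
The composite
\[
\Map(f_xp,m)\to\Map(kf_xp,km)\simeq\Map(p,(km)(x))
\]
is the adjunction equivalence, so its first map is invertible. Since $k$ is cocontinuous and the $f_xp$ generate, $k$ is fully faithful. Its image is then closed under colimits and contains the free modules, so it is all of $\cP_\cC$.
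\end{proof}

\begin{theorem}\label{thm:main}
The functor $\cP^\star\colon\vcat(\cQ)\to\Mark(\PrV)$ is fully faithful, and its essential image consists of the monadic markings.
\end{theorem}
\begin{proof}
Each $\cP^\star(\cC)$ is monadic, by Proposition~\ref{prop:basic}(1) and Lemma~\ref{lem:functor}. By Lemma~\ref{lem:cancel}, every morphism between monadic markings lies in $\Mark(\PriL)$. We may therefore replace the target by
\[
\Mark(\PriL)\simeq\Mark\big((\PriR)^\op\big),
\]
where our functor becomes $\cC\mapsto(\ob\cC,\cP_\cC,x\mapsto\ev_x)$.

\emph{Full faithfulness.} Fix $\cD$ and put $\cH=\LinFun(\cP_\cD,\cP)$. By Lemma~\ref{lem:exponential}, the identity of $\cP_\cD$ corresponds to a $\cD$-module $G$ in $\cH$ with $G(x)=\ev_x$. By Proposition~\ref{prop:basic}(3), the composites
\[
\cD(x,y)\otimes p\to\cD(x,y)\otimes\ev_y(y_!p)\to\ev_x(y_!p)
\]
are invertible. So $G$ is universal, by Observation~\ref{obs:morphism}. Under $\theta$, the pullback square of Proposition~\ref{prop:universal}(2) becomes
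\[
\begin{tikzcd}[column sep=large]
\Map(\cC,\cD)\arrow[r,"\phi\mapsto\phi^*"]\arrow[d]&\Map_{\PrV}(\cP_\cD,\cP_\cC)\arrow[d]\\
\Map(\ob\cC,\ob\cD)\arrow[r]&\Map\big(\ob\cC,\Map_{\PrV}(\cP_\cD,\cP)\big).
\end{tikzcd}
\]
By Observation~\ref{obs:unit} and \eqref{eq:mark}, this says that the composite
\[
\vcat(\cQ)\to\Mark\big((\PriR)^\op\big)\to\Mark\big((\PrV)^\op\big)
\]
is fully faithful. The second functor is a monomorphism on mapping spaces, so the first is fully faithful too.

\emph{Essential image.} Let $(X,\cM,f)$ be monadic, with right adjoints $g\colon X\to\LinFun(\cM,\cP)$. By Observation~\ref{obs:morphism} and Proposition~\ref{prop:universal}(1), $g$ underlies a universal module over some $\cC\in\vcat_X(\cQ)$. Lemma~\ref{lem:exponential} turns this module into a morphism $k\colon\cM\to\cP_\cC$ in $\PrV$ with $\ev_xk\simeq g_x$, naturally in $x$. Universality means that the composites
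\[
\cC(y,x)\otimes p\to\cC(y,x)\otimes g_xf_xp\to g_yf_xp
\]
are invertible. By Proposition~\ref{prop:basic}(3), the unit therefore exhibits $kf_xp$ as free. The $f_xp$ generate $\cM$ by Lemma~\ref{lem:generate}, so $k$ is an equivalence by Lemma~\ref{lem:recognize}. Thus $(X,\cM,g)\simeq(X,\cP_\cC,\ev)$.
\end{proof}

\section{Marked modules}\label{sec:marked}

We now specialize Theorem~\ref{thm:main}, first to one object and then to $\cP=\cV$.

\subsection{The monadic definition}

\begin{cor}\label{cor:monads}
For every $\cP\in\PrV$, the functor
\[
\Alg(\LinEnd(\cP))\to(\PrV)_{\cP/},\qquad T\mapsto\big(\mathrm{Free}\colon\cP\to\LMod_T(\cP)\big)
\]
is fully faithful. Its essential image consists of the internal left adjoints $\cP\to\cM$ whose right adjoint is conservative, or equivalently whose image generates $\cM$ under colimits.
\end{cor}
\begin{proof}
Take fibers over $*\in\Spaces$ in Theorem~\ref{thm:main}, and use Lemma~\ref{lem:generate}.
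\end{proof}

\begin{theorem}\label{thm:fixed}
For every space $X$, the functor $\Mnd_X(\cV)\to(\PrV)_{X/}$ is fully faithful, with essential image the marked $\cV$-modules.
\end{theorem}
\begin{proof}
Let $\cP=\Fun(X^\op,\cV)$, with generators $\delta_x=\Map_X(-,x)\otimes1_\cV$. Since $\cP$ is the free presentable $\cV$-module on $X$, restriction along $\delta$ is an equivalence $(\PrV)_{\cP/}\simeq(\PrV)_{X/}$. The functor of the theorem is by definition its composite with the functor of Corollary~\ref{cor:monads}, so it is fully faithful.

Let $h\colon\cP\to\cM$ extend $\iota\colon X\to\cM$. The functors $\delta_x\otimes-\colon\cV\to\cP$ are internally left adjoint to the evaluations at $x$, which are jointly conservative. By Lemma~\ref{lem:cancel}, $h$ is internally left adjoint if and only if every $\iota(x)\otimes-$ is, that is, if and only if every $\iota(x)$ is atomic.

Suppose this holds. The right adjoint of $h$ is conservative if and only if its evaluations $\iHom_\cM(\iota(x),-)$ are jointly conservative. By Lemma~\ref{lem:generate}, this means that the objects $\iota(x)\otimes v$ generate $\cM$ under colimits. Their closure under colimits is stable under tensoring, so it is the closure of $\iota(X)$ under colimits and tensoring.
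\end{proof}

This proves Theorem~\ref{intro:A}. The statement in \cite[Thm.~5.5]{RZ} also records a right adjoint. We have no use for it, but it follows from the adjoint functor theorem.

\begin{prop}
The functors of Corollary~\ref{cor:monads} and Theorem~\ref{thm:fixed} have right adjoints.
\end{prop}
\begin{proof}
It suffices to treat the first. Each $\LinFun(\cM,\cN)$ is presentable, as the limit in $\PrL$ of the categories $\Fun^{\mathrm L}(\cM\otimes\cV^{\otimes n},\cN)$. Hence $\cQ=\LinEnd(\cP)$ and $\Alg(\cQ)$ are presentable \cite[Cor.~3.2.3.5]{HA}, and all morphism objects for $\LinFun(\cN,\cP)$ exist.

By Lemma~\ref{lem:exponential} and Proposition~\ref{prop:universal}, the presheaf $T\mapsto\Map_{/\cP}(\cN,\cP_T)$ is then representable for every $\cN\to\cP$ in $\PrV$. So $T\mapsto(\cP_T\to\cP)$ takes colimits to limits. Limits in $\PrV$ are computed in $\lcat$, and colimits are computed as limits along right adjoints \cite[\S5.5.3]{HTT}, \cite[\S4.2.3]{HA}. Hence $T\mapsto(\cP\to\cP_T)$ preserves colimits.

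By \cite[Prop.~5.5.2.2]{HTT}, it remains to see that $\Map_{\cP/}(\cP_T,\cM)$ is small. It is a fiber of the conservative cocontinuous functor $\LinFun(\cP_T,\cM)\to\LinFun(\cP,\cM)$. So it is an accessible groupoid \cite[Prop.~5.4.6.6]{HTT}, and hence small.
\end{proof}

\subsection{The operadic definition}

\begin{theorem}\label{thm:global}
Marking $\PSh_\cV(\cC)$ by the representable presheaves $x_!1_\cV=\cC(-,x)$ defines a fully faithful functor $\vcat(\cV)\to\Arr(\lcat)\times_{\lcat}\PrV$, with essential image the marked $\cV$-modules.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} to the $\cV$-$\cV$-bimodule $\cP=\cV$. Since $\Map_{\PrV}(\cV,\cM)\simeq\cM^\simeq$, the category $\Mark(\PrV)$ is the full subcategory of the target on the functors $\iota\colon X\to\cM$ from small spaces. Here $f_x=\iota(x)\otimes-$. As in the proof of Theorem~\ref{thm:fixed}, Lemma~\ref{lem:generate} shows that such a marking is monadic exactly when it is a marked module.
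\end{proof}

\begin{cor}\label{cor:models}
There is a unique equivalence $\vcat_X(\cV)\simeq\Mnd_X(\cV)$ over $(\PrV)_{X/}$. It preserves presheaf categories, representable presheaves and hom-objects.
\end{cor}
\begin{proof}
By Theorems~\ref{thm:fixed} and~\ref{thm:global}, both sides embed into $(\PrV)_{X/}$ with the same image. On both sides, the hom-objects are recovered from $\iota\colon X\to\cM$ as $\iHom_\cM(\iota x,\iota y)$.
\end{proof}

\begin{rem}
An equivalence between these two models was first obtained in \cite{Hin,Mac}, and it is an input to the proof of Theorem~\ref{intro:B} in \cite{RZ}. Here Corollary~\ref{cor:models} takes its place. It makes Theorem~\ref{intro:A} the fiber of Theorem~\ref{intro:B} over $X$, and it is the only identification that does so.
\end{rem}

\section{Functoriality in the enriching category}\label{sec:natural}

It remains to let $\cV$ vary. A morphism $u\colon\cV\to\cW$ in $\Alg(\PrL)$ acts on enriched categories and on presheaves by postcomposition. This gives a $\cV$-linear functor $u_*\colon\PSh_\cV(\cC)\to\PSh_\cW(u\cC)$ with $\ev_xu_*\simeq u\,\ev_x$. By Proposition~\ref{prop:basic}, it is cocontinuous, and it preserves maps exhibiting a presheaf as free.

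Let $\vEnr\to\Alg(\PrL)$ be the coCartesian unstraightening of $\vcat(-)$. The targets in Theorem~\ref{thm:global} form the coCartesian fibration $\Arr(\lcat)\times_{\lcat}\RMod(\PrL)\to\Alg(\PrL)$, whose transport sends $X\to\cM$ to $X\to\cM\otimes_\cV\cW$.

\begin{theorem}\label{thm:natural}
The functors of Theorem~\ref{thm:global} are the fibers of a map
\[
\vEnr\to\Arr(\lcat)\times_{\lcat}\RMod(\PrL)
\]
of coCartesian fibrations over $\Alg(\PrL)$. Thus they are natural in $\cV$.
\end{theorem}
\begin{proof}
\emph{The presheaf functor.} Let $E\to\vEnr$ be the unstraightening of the natural transformation $\vMod(\cV,\cV)\to\vcat(\cV)$. Over each $\cV$ it is a coCartesian fibration, with transport $\phi_!$. The canonical map $(u\phi)_!u_*\to u_*\phi_!$ is invertible on free presheaves, since all four functors preserve freeness. By cocontinuity it is invertible everywhere. So $E\to\vEnr$ is a coCartesian fibration with transport functors of the form $\phi_!u_*$, by Reminder~\ref{rem:fib}(2).

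By Construction~\ref{constr:action}, the tautological family of monoidal categories $\cV$ over $\vEnr$ acts on $E$. The action preserves coCartesian morphisms, because $u_*$ and $\phi_!$ are linear. Straightening gives a functor $\vEnr\to\RMod(\PrL)$ over $\Alg(\PrL)$.

\emph{The marking.} Since $\Spaces$ is initial in $\Alg(\PrL)$, the object $(\Spaces,\one)\in\vEnr$ corepresents $\ob$. Its image $(\Spaces,\Spaces)\in\RMod(\PrL)$ corepresents $(\cV,\cM)\mapsto\cM^\simeq$. As in Construction~\ref{constr:star}, the effect on mapping spaces is a natural map $\ob\cC\to\PSh_\cV(\cC)^\simeq$. This defines the required functor, and its fibers are those of Theorem~\ref{thm:global}.

\emph{CoCartesian morphisms.} Put $\cM=\PSh_\cV(\cC)\otimes_\cV\cW$. We must show that the $\cW$-linear extension $k\colon\cM\to\PSh_\cW(u\cC)$ of $u_*$ is an equivalence. Extension of scalars acts on linear natural transformations, compatibly with composition. It therefore takes $x_!\dashv\ev_x$ to a $\cW$-linear adjunction $f_x\colon\cW\rightleftarrows\cM:g_x$. We have $g_x\simeq\ev_xk$, since both extend $u\,\ev_x$.

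The unit of $f_x\dashv g_x$ at $1_\cW$ is the image under $u$ of $1_\cV\to(x_!1_\cV)(x)$. So it exhibits $kf_x1_\cW\simeq u_*x_!1_\cV$ as free. By linearity, the unit at any $w$ exhibits $kf_xw$ as free. Finally, $\cM$ is generated under colimits by the objects $F\otimes w$, hence by the objects $x_!v\otimes w\simeq f_x(u(v)\otimes w)$. Now apply Lemma~\ref{lem:recognize}.
\end{proof}

\appendix

\section{Some facts about modules with many objects}\label{sec:app}

Here we prove Propositions~\ref{prop:basic} and~\ref{prop:universal} for an arbitrary space $X$. We write $B=\Delta_X^\op$. A morphism over $\alpha\colon[m]\to[n]$ \emph{preserves endpoints} if $\alpha(m)=n$. By two-out-of-three, a module takes every such morphism to one with invertible last component.

\begin{reminder}\label{rem:fib}
We use the following facts about fibrations, and their duals.
\begin{enumerate}[(1)]
\item Let $p\colon E\to E'$ be a functor and $K$ a category. If a relative limit for $\Fun(K,p)$ exists pointwise as a $p$-limit, then it exists and is computed pointwise \cite[Lem.~3.2.2.9]{HA}. This covers Cartesian lifts and relatively terminal objects.
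\item Let $p\colon E\to E'$ be a map of coCartesian fibrations over $K$. Suppose that each fiber $p_k$ is a coCartesian fibration, and that transport over $K$ preserves the fiberwise coCartesian morphisms. Then $p$ is a coCartesian fibration, whose transport is transport over $K$ followed by fiberwise transport \cite[Props.~2.4.2.8, 2.4.2.11]{HTT}.
\item (Cancellation.) If $e$ is coCartesian, then $e'\circ e$ is coCartesian if and only if $e'$ is \cite[Prop.~2.4.1.7]{HTT}.
\item Pullback of categories along a Cartesian fibration has a right adjoint \cite{AF}.
\end{enumerate}
\end{reminder}

\subsection{Restriction, colimits and free modules}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
(1) By \eqref{eq:last}, a morphism in a fiber $\cQ^n\times\cH$ with invertible last component is $\pi$-Cartesian. Given $\cC\to\cD$ in $\vcat_X(\cQ)$ and a $\cD$-module $G$, Reminder~\ref{rem:fib}(1) therefore provides a Cartesian lift $F\to G$ with invertible last components, and $F$ is again a module. A map of modules has invertible last components as soon as it is invertible on $X$. This proves the claim for fixed $X$. Restriction along maps of spaces preserves these Cartesian morphisms, so Reminder~\ref{rem:fib}(2) gives the general claim.

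(2) Put $Z=B\times_{\cQ^\otimes}\cH^\otimes$, the pullback along $\cC$. The fibers of $Z\to B$ are $\cH$. For a morphism $a$ of $B$ over $\alpha\colon[m]\to[n]$ with source $(x_0,\dots,x_n)$, the space of maps from $h$ to $h'$ over $a$ is
\begin{equation}\label{eq:Z}
\Map_\cH\big(\cC(x_{\alpha(m)},x_{\alpha(m)+1})\otimes\dots\otimes\cC(x_{n-1},x_n)\otimes h,\ h'\big).
\end{equation}
This is small, and it takes colimits in $h$ and limits in $h'$ to limits. So limits and colimits in the fibers are relative limits and colimits. By Reminder~\ref{rem:fib}(1), the locally small category of sections of $Z$ has pointwise limits and colimits. Modules are the sections for which each $F(x_0,\dots,x_n)\to F(x_n)$ is invertible as a morphism of $\cH$. They are closed under limits and colimits.

(3) Consider a morphism of $Z$ with invertible last component. If it lies over an endpoint-preserving morphism of $B$, it is Cartesian, by \eqref{eq:Z}. If it lies over an inert morphism, it is coCartesian, because its images in $\cH^\otimes$ and $\cQ^\otimes$ are both coCartesian over $\Delta^\op$ \cite[Prop.~2.4.1.3]{HTT}.

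Let $B_x$ be the category of tuples whose last entry is identified with $x$, and endpoint-preserving morphisms respecting this identification. It has the terminal object $(x)$. The forgetful functor $j\colon B_x\to B$ has the right adjoint $\sigma(b)=(b,x)$, whose counit $d\colon(b,x)\to b$ is inert.

Given $h\in\cH=Z_{(x)}$, let $\tilde h\colon B_x\to Z$ be the functor over $j$ obtained from $h$ by Cartesian lifts of the maps to $(x)$. Let $c\colon\tilde h\sigma\to F$ be the coCartesian lift of $d$. Then $F$ is a section with $F(x_0,\dots,x_n)=\cC(x_n,x)\otimes h$. It is a module, by cancellation in $\cH^\otimes$ applied to the naturality square of $c$ for $(x_0,\dots,x_n)\to(x_n)$. For any module $G$ we have natural equivalences
\[
\Map_{\id}(F,G)\simeq\Map_d(\tilde h\sigma,G)\simeq\Map_{\id}(\tilde h,Gj)\simeq\Map_\cH(h,G(x)),
\]
where subscripts record the underlying transformation in $B$. The first holds because $c$ is coCartesian, and the second because $j\dashv\sigma$. The third holds because $Gj$ takes the maps to the terminal object to Cartesian morphisms. Thus $F=x_!h$.

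The identity of $F$ corresponds to a map $\tau\colon\tilde h\to Fj$ with $c=Fd\circ\tau\sigma$. Its component at $(x)$ is the unit $h\to F(x)$, and by naturality so is its component at $(y,x)$. Hence the composite $\cC(y,x)\otimes h\to\cC(y,x)\otimes F(x)\to F(y)$ is the last component of $c_{(y)}$, which is invertible. For an arbitrary map $h\to G(x)$, the composite in the statement is therefore $\ev_y$ of the adjunct $x_!h\to G$. The criterion now follows from joint conservativity.
\end{proof}

\subsection{Universal modules}

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
Let $g\colon X\to\cH$ be as in (1), and let $E_g$ be the fiber of $\vMod_X(\cQ,\cH)\to\Fun(X,\cH)$ over $g$. We claim that \emph{$E_g$ has a terminal object, and that its terminal objects are the universal modules.}

This gives (1). For (2), note that $E_g\to\vcat_X(\cQ)$ is a right fibration by Proposition~\ref{prop:basic}(1), so a terminal object represents it. Let $\psi\colon X=\ob\cC\to\ob\cD$. The restriction $\psi^*G$ is a universal $\psi^*\cD$-module. Hence $\Map_{\vcat_X(\cQ)}(\cC,\psi^*\cD)$ is the space of $\cC$-module structures on $G\psi$. This says that the square in (2) induces an equivalence on vertical fibers over $\psi$.

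To prove the claim, we embed $E_g$ into a category of sections in which terminal objects are computed pointwise.

\emph{Strings.} Let $A$ be the category of pairs $(b,I)$, where $b\in B$ lies over $[n]$ and $I\subseteq[n]$ is a nonempty interval. A morphism $(b,I)\to(b',I')$ is a morphism $b\to b'$ over some $\alpha$ with $\alpha(I')\subseteq I$. Let $A_0$ be the full subcategory where $I$ is a point. Both are Cartesian fibrations over $B$, with transport sending $I'$ to the interval $\langle\alpha I'\rangle$ spanned by $\alpha(I')$. Put $t(b,I)=b|_I$. This defines $t\colon A\to B$, which restricts to $A_0\to X$. We regard $A$ as a category over $\Delta^\op$ through $t$.

By Reminder~\ref{rem:fib}(4), there is a category $S'\to B$ such that maps $K\to S'$ over $B$ are functors $K\times_BA\to\cH^\otimes$ over $\Delta^\op$, together with an identification with $gt$ on $K\times_BA_0$. An object over $b=(x_0,\dots,x_n)$ is thus a diagram $I\mapsto s(I)$, indexed by the intervals of $[n]$ under reverse inclusion, with $s(\{i\})=g(x_i)$. Call it a \emph{string} if
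\begin{itemize}
\item $\pi s$ takes all morphisms to coCartesian morphisms, and
\item $s(I)\to s(I')$ is coCartesian whenever $\max I=\max I'$.
\end{itemize}
Let $S\subseteq S'$ be the full subcategory of strings.

A morphism $s\to s'$ over $a\colon b\to b'$ is a natural transformation $s(\langle\alpha I\rangle)\to s'(I)$ over the maps $\alpha|_I$, compatible with the identifications with $gt$. It factors uniquely through the pointwise coCartesian lift $s(\langle\alpha I\rangle)\to(a_!s)(I)$. By cancellation, $a_!s$ is again a string. Hence $S\to B$ is a locally coCartesian fibration.

\emph{The fibers.} By cancellation, $s$ is a string if and only if $\pi s$ is coCartesian on the chain $[0,n]\to[0,n-1]\to\dots\to[0,0]$ and all $s([0,j])\to s([i,j])$ are coCartesian. The second condition says that $s$ is a left Kan extension from this chain, relative to $\Delta^\op$. So a string is the same as its restriction to the chain \cite[Prop.~4.3.2.15]{HTT}. By \eqref{eq:last}, this consists of objects $q_1,\dots,q_n$ and maps $q_i\otimes g(x_i)\to g(x_{i-1})$. Therefore
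\[
S_b\simeq\prod_{i=1}^n\cQ\times_\cH\cH_{/g(x_{i-1})},
\]
where the $i$-th pullback is formed along $-\otimes g(x_i)$. For inert $a$, the functor $a_!$ is a projection onto some of the factors.

By assumption each $S_b$ has a terminal object, given by the morphism objects. It is relatively terminal, since $S\to B$ is locally coCartesian. By Reminder~\ref{rem:fib}(1), $S$ has a terminal section, and a section is terminal if and only if it is so pointwise.

\emph{Modules as sections.} The functor $t$ has the fully faithful right adjoint $b\mapsto(b,[n])$, which restricts to a right adjoint of $A_0\to X$. So both are localizations at the unit maps $(b,I)\to(b|_I,I)$. For $F\colon B\to\cH^\otimes$ over $\Delta^\op$, the string conditions on $Ft$ say precisely that $\pi F$ is a $\cQ$-category and $F$ is a module. Hence $F\mapsto Ft$ identifies $E_g$ with the full subcategory of sections of $S$ which invert the unit maps. The universal modules correspond to the pointwise terminal sections in this subcategory.

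It remains to see that the terminal section $s$ inverts the unit maps. For the inert morphism $a\colon b\to b|_I$, the map $a_!s_b\to s_{b|_I}$ is a map between terminal objects, hence invertible. Its component at the whole interval $I$ is the image of the unit map. This proves the claim.
\end{proof}

\end{document}
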